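\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\uep{u^\varepsilon}
\def\fep{f^\varepsilon}
\def\fb{\partial\{u>0\}}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The singular perturbation limit for the $p(x)$-Laplacian]{A short proof of the inhomogeneous singular perturbation limit for the $p(x)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonnegative solutions of
$\Delta_{p_\ep(x)}\uep=\beta_\ep(\uep)+\fep$, where $\beta_\ep$ approximates $M$ times the Dirac mass, $\fep$ is uniformly bounded and $p_\ep$ is uniformly Lipschitz. Lederman and Wolanski proved that bounded families of solutions are locally uniformly Lipschitz. They also proved that a nondegenerate limit whose zero set satisfies a thickness condition is a weak solution of a Bernoulli problem with slope $\lambda^*(x)=\big(\frac{p(x)}{p(x)-1}M\big)^{1/p(x)}$.

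We give a short proof of both results. One comparison argument yields the Lipschitz estimate as well as the sharp bound of the gradient at the free boundary. The thickness condition turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

The equation $\Delta\uep=\beta_\ep(\uep)$, with $\beta_\ep(s)=\frac1\ep\beta(\frac s\ep)$, describes flames of high activation energy. Two basic problems are to bound $\nabla\uep$ independently of $\ep$ and to find the free boundary condition that appears as $\ep\to0$. They were addressed in \cite{BCN} for linear elliptic operators, in \cite{CV,CLW} for the heat operator, in \cite{DPS} for the $p$-Laplacian and in \cite{MW} for operators with Orlicz growth. The Laplacian with a forcing term was treated in \cite{LW06}.

In \cite{LW}, Lederman and Wolanski considered the problem
\begin{equation}\tag{$P_\ep(\fep,p_\ep)$}
\Delta_{p_\ep(x)}\uep:=\dv\big(|\nabla\uep|^{p_\ep(x)-2}\nabla\uep\big)=\beta_\ep(\uep)+\fep,\qquad \uep\ge0 .
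\end{equation}
They obtained a uniform gradient bound (\cite{LW}, Theorem 2.1). From it they derived their main result (\cite{LW}, Theorem 6.1): a limit $u$ is a weak solution of
\begin{equation}\tag{$P(f,p,\lambda^*)$}
\begin{cases}
\Delta_{p(x)}u=f&\text{in }\{u>0\},\\
u=0,\ |\nabla u|=\lambda^*(x)&\text{on }\fb,
\end{cases}
\end{equation}
where $p$ and $f$ are the limits of $p_\ep$ and $\fep$, and
\begin{equation}\label{lambda}
\lambda^*(x)=\Big(\frac{p(x)}{p(x)-1}\,M\Big)^{1/p(x)},\qquad M=\int\beta .
\end{equation}
They assume that $u$ is nondegenerate and that $\{u=0\}$ satisfies either a density condition (D) or a segment condition (L). For the regularity of the free boundary of weak solutions see \cite{LW17}, and for later developments see the survey \cite{FJL}.

\medskip

In this paper we prove both theorems by a shorter route, and without assuming (D) or (L). The main step is Proposition \ref{key}. It says that if the gradient of an entire limit function attains its largest modulus $\ell$ at a point where the function is positive, then $\frac{p-1}p\ell^p$ is at most the mass of the reaction term. We use it twice. If the Lipschitz estimate failed, dividing by the largest gradient would produce a limit with $\ell=1$ and arbitrarily small mass. At a free boundary point the mass is $M$, and we get $\limsup|\nabla u|\le\lambda^*$. The two remaining free boundary conditions then follow from a single classification result, Proposition \ref{half}.

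Besides classical elliptic theory, we use only the interior $C^{1,\alpha}$ estimate of Fan \cite{Fan} for equations with bounded right hand side, which \cite{LW} uses too. The proof in \cite{LW} needs in addition the Harnack inequality of \cite{Wo}, exponential barriers, a monotonicity argument for the convergence of the fluxes, $W^{2,2}$ estimates for a regularized Dirichlet problem, boundary $C^{1,\alpha}$ estimates, and a theorem on boundary expansions of $p$-harmonic functions. We do not use any of these.

\medskip

Several ingredients are borrowed. Blowing up where the gradient is almost maximal and applying the strong maximum principle is the scheme of \cite{CLW,DPS} and of \cite{LW}, Theorem 5.1. The choice of points in the proof of Theorem \ref{lip} is a standard device (compare \cite{PQS}). Bent one-dimensional profiles are well known barriers in this subject; see for instance \cite{Mo}. Curved test functions, and the fact that dividing by a large slope weakens the reaction, also appear in the recent work \cite{NST} on two phase uniformly elliptic equations. Proposition \ref{slope} is Proposition 4.1 of \cite{LW}. We keep its proof by domain variations, which goes back to \cite{CV,CLW,W,LW06}, and shorten the technical steps. That convexity suffices for such identities is known from \cite{DMS}. The blow up in Proposition \ref{half} is modeled on \cite{LW}, Theorem 5.2.

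\medskip

The paper is organized as follows. Section 2 contains the comparison argument and the gradient bound (Theorem \ref{lip}). Section 3 introduces the limit functions and their blow ups. In Section 4 we classify the blow ups that vanish on a half space, and in Section 5 we deduce the behavior of $u$ at the free boundary. Section 6 contains the main result (Theorem \ref{main}). An appendix proves two elementary consequences of the maximum principle.

\subsection{Assumptions}
$\Omega\subset\R^N$ is a domain, and $1<p_{\min}\le p_{\max}<\infty$ and $L>0$ are fixed.

\smallskip
\noindent{\bf Assumptions on the exponents.} All exponents are Lipschitz functions with values in $[p_{\min},p_{\max}]$, and $\|\nabla p_\ep\|_{L^\infty}\le L$. The symbol $p_0$ denotes a constant exponent.

\smallskip
\noindent{\bf Assumptions on $\beta$.} The function $\beta:\R\to\R$ is Lipschitz, positive in $(0,1)$ and zero elsewhere. Its integral is $M$.

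\subsection{Definition of solution}
Let $q$ be an exponent and $g\in L^\infty_{\rm loc}$. We write $\Delta_qv=g$ if $v\in W^{1,q(\cdot)}_{\rm loc}\cap L^\infty_{\rm loc}$ and
$$
\int|\nabla v|^{q(x)-2}\nabla v\cdot\nabla\psi\,dx=-\int g\psi\,dx\qquad\text{for all }\psi\in C_0^\infty .
$$
This includes the solutions considered in \cite{LW}. By Theorem \ref{fan} below, $v$ is $C^1$. In particular, $\psi$ may be any Lipschitz function with compact support. Inequalities involving $\Delta_qv$ are meant almost everywhere.

\subsection{Notation}\ \newline

$\bullet$ $B_r(x)$ is an open ball, $B_r=B_r(0)$, and $H=\{x\in\R^N: x_1>0\}$.

$\bullet$ $\chi_S$ is the characteristic function of $S$, and $s^\pm=\max\{\pm s,0\}$.

$\bullet$ $\gamma_\delta(s)=\frac1\delta\gamma(\frac s\delta)$ for any $\gamma:\R\to\R$, and $\cB(s)=\int_0^s\beta$.

$\bullet$ For sequences of functions, $o(1)$ means convergence to zero in $L^\infty_{\rm loc}$.

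$\bullet$ $A_q(\xi)=I+(q-2)\,\xi\otimes\xi/|\xi|^2$ for $\xi\ne0$.

$\bullet$ $Q(x)=\Lambda x_1^2-|x|^2$, where $\Lambda=(N+p_{\max}-1)/\min\{1,p_{\min}-1\}>1$.

\smallskip
Since $A_q(\xi)\ge\min\{1,q-1\}I$ and $\tr A_q(\xi)=N+q-2$, we have
\begin{equation}\label{Q}
\tr\big(A_q(\xi)D^2Q\big)\ge2\qquad\text{for }\xi\ne0,\quad p_{\min}\le q\le p_{\max}.
\end{equation}

\section{Uniform bound of the gradient}

The goal of this section is the following estimate.

\begin{theo}\label{lip}
Let $\ep>0$ and let $\uep$ solve $P_\ep(\fep,p_\ep)$ in $\Omega$, with $\|\uep\|_{L^\infty(\Omega)}\le L_1$ and $\|\fep\|_{L^\infty(\Omega)}\le L_2$. Then
$$
|\nabla\uep(x)|\le\frac{C}{\min\{1,\dist(x,\partial\Omega)\}}\qquad\text{in }\Omega,
$$
where $C=C(N,L_1,L_2,\|\beta\|_{L^\infty},p_{\min},p_{\max},L)$.
\end{theo}

We rely on the following case of \cite{Fan}, Theorem 1.1.

\begin{theo}\label{fan}
Let $\Delta_qv=g$ in an open set $D$, with $v,g\in L^\infty(D)$ and $|\nabla q|\le L$, and let $D'\subset\subset D$. Then $\|v\|_{C^{1,\alpha}(\overline{D'})}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $N$, $p_{\min}$, $p_{\max}$, $L$, $D'$, $D$ and bounds for $\|v\|_{L^\infty}$ and $\|g\|_{L^\infty}$.
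\end{theo}

Together with the Arzel\`a--Ascoli theorem, it gives

\begin{coro}\label{comp}
Let $\Delta_{q_k}v_k=g_k$ in $D$, with $|\nabla q_k|\le L$. Suppose that $v_k\to v$ and $q_k\to q$ locally uniformly, and that $g_k\rightharpoonup g$ $*$-weakly in $L^\infty(D)$. Then $\nabla v_k\to\nabla v$ locally uniformly and $\Delta_qv=g$ in $D$.
\end{coro}

We now come to the main step.

\begin{prop}\label{key}
Let $\gamma\ge0$ be a continuous function on $\R$ with compact support. Let $v_k\ge0$ be defined in balls exhausting $\R^N$ and converge locally uniformly to $V$. Assume that
\begin{equation}\label{hyp}
|\Delta_{q_k}v_k|\le\gamma_{\delta_k}(v_k)+o(1),\qquad |q_k-p_0|+|\nabla q_k|=o(1),\qquad\delta_k\to0^+.
\end{equation}
Then:
\begin{enumerate}
\item $\Delta_{p_0}V=0$ in $\{V>0\}$, and $\nabla v_k\to\nabla V$ locally uniformly in this set.
\item If $V$ is $\ell$-Lipschitz and $|\nabla V(z)|=\ell$ at some point $z\in\{V>0\}$, then
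$$
\frac{p_0-1}{p_0}\,\ell^{p_0}\le\int\gamma .
$$
\end{enumerate}
\end{prop}

\begin{proof}
On a compact subset of $\{V>0\}$ we have $\gamma_{\delta_k}(v_k)=0$ for large $k$, so (1) follows from Corollary \ref{comp}.

Suppose that (2) is false, and fix $0<\sigma<\ell$ with $\frac{p_0-1}{p_0}\sigma^{p_0}>\int\gamma$. Choose coordinates in which $\nabla V(z)=\ell e_1$ and $V(z)=\ell z_1$. By the strong maximum principle (Lemma \ref{smp}), $V=\ell x_1$ in $H$. Thus
\begin{equation}\label{above}
V\ge\ell x_1^+,\qquad V(0)=0 .
\end{equation}
We will touch $v_k$ from below by a strict subsolution.

\smallskip
Step 1. The profile. Define $\Phi:\R\to\R$ by
$$
\Phi'=\Big(\sigma^{p_0}-\frac{p_0}{p_0-1}\int_\Phi^\infty\gamma\Big)^{1/p_0},\qquad\Phi(0)=0,
$$
and let $\Phi_k(t)=\delta_k\Phi(t/\delta_k)$. Then $\Phi_k$ is a $C^2$ bijection of $\R$, its derivative lies between two positive constants independent of $k$, and
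\begin{equation}\label{ode}
(p_0-1)(\Phi_k')^{p_0-2}\Phi_k''=\gamma_{\delta_k}(\Phi_k).
\end{equation}
Since $\Phi^{-1}(s)-s/\sigma$ is constant for large $s$, we have $\Phi_k^{-1}(s)\to s/\sigma$ uniformly for $s\ge0$.

\smallskip
Step 2. The contact. Fix $1<\theta<\ell/\sigma$ and let $\varphi=\theta x_1+\eta Q$. On $\partial B_1$ we have $\varphi=\theta x_1+\eta\Lambda x_1^2-\eta$. Hence we can fix $\eta>0$ so small that
$$
|\nabla\varphi|>1\ \text{ in }\overline B_1,\qquad\varphi\le\frac\ell\sigma x_1^+-\eta\ \text{ on }\partial B_1 .
$$
As $v_k\ge0$, the functions $\Phi_k^{-1}(v_k)-\varphi$ converge uniformly in $\overline B_1$ to $V/\sigma-\varphi$. By \eqref{above}, this limit vanishes at $0$ and is at least $\eta$ on $\partial B_1$. So, for large $k$, the minimum $t_k$ of $\Phi_k^{-1}(v_k)-\varphi$ over $\overline B_1$ is not attained on $\partial B_1$. That is,
$$
W_k:=\Phi_k(\varphi+t_k)\le v_k\qquad\text{in }\overline B_1,
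$$
with equality at some point and strict inequality on $\partial B_1$.

\smallskip
Step 3. The contradiction. Writing $q=q_k$ and evaluating $\Phi_k'$ and $\Phi_k''$ at $\varphi+t_k$, we have
\begin{align*}
\Delta_qW_k={}&(q-1)(\Phi_k')^{q-2}\Phi_k''\,|\nabla\varphi|^q
+\eta\,(\Phi_k')^{q-1}|\nabla\varphi|^{q-2}\tr\big(A_q(\nabla\varphi)D^2Q\big)\\
&+|\nabla W_k|^{q-2}\log|\nabla W_k|\;\nabla W_k\cdot\nabla q .
\end{align*}
By \eqref{ode}, the first term is $\gamma_{\delta_k}(W_k)$ times a factor that converges uniformly to $|\nabla\varphi|^{p_0}>1$. By \eqref{Q}, the second is bounded below by a positive constant independent of $k$. The third is $o(1)$. Thus there are $c>0$ and a large $k$, fixed from now on, such that
$$
\Delta_qW_k\ge\gamma_{\delta_k}(W_k)+3c,\qquad\Delta_qv_k\le\gamma_{\delta_k}(v_k)+c\qquad\text{in }B_1 .
$$
For small $s>0$, the function $\zeta=(W_k+s-v_k)^+$ has compact support in $B_1$ and is not identically zero. On $\{\zeta>0\}$ we have $0\le v_k-W_k<s$. By uniform continuity, $\gamma_{\delta_k}(v_k)\le\gamma_{\delta_k}(W_k)+c$ there if $s$ is small enough. Since $\xi\mapsto|\xi|^{q-2}\xi$ is monotone, testing with $\zeta$ gives
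$$
0\le\int_{B_1}\big(|\nabla W_k|^{q-2}\nabla W_k-|\nabla v_k|^{q-2}\nabla v_k\big)\cdot\nabla\zeta\le-c\int_{B_1}\zeta<0,
$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Suppose that the estimate fails. Then there are solutions $u_k$, with data $\ep_k$, $p_k$, $f_k$, $\beta^k$ satisfying $u_k\le L_1$, $|f_k|\le L_2$ and $\beta^k\le b$ for fixed $L_1,L_2,b$, and closed balls $\overline B_{\rho_k}(z_k)$ in their domains, such that $\rho_k\le1$ and $\rho_k|\nabla u_k(z_k)|\to\infty$.

Let $y_k$ maximize $(\rho_k-|x-z_k|)\,|\nabla u_k(x)|$ over this ball, and set
$$
d_k=\rho_k-|y_k-z_k|,\qquad K_k=|\nabla u_k(y_k)|,\qquad h_k=u_k(y_k),\qquad r_k=h_k/K_k .
$$
Then $d_kK_k\to\infty$ and $K_k\to\infty$. Moreover $h_k>0$, because the gradient of a nonnegative $C^1$ function vanishes at its zeros. Since $r_k\le L_1/K_k$, we have $R_k:=d_k/r_k\to\infty$. Let
$$
v_k(x)=\frac{u_k(y_k+r_kx)}{h_k},\qquad q_k(x)=p_k(y_k+r_kx),\qquad\delta_k=\frac{\ep_k}{h_k}.
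$$
By the choice of $y_k$,
$$
v_k(0)=|\nabla v_k(0)|=1,\qquad|\nabla v_k(x)|\le(1-|x|/R_k)^{-1}\quad\text{in }B_{R_k}.
$$
Also $|\nabla q_k|\le LL_1/K_k$. So, for a subsequence and locally uniformly in $\R^N$, $q_k$ converges to a constant $p_0$ and $v_k$ to a $1$-Lipschitz function $V$ with $V(0)=1$.

In the new variables the equation reads
$$
\dv\big(K_k^{q_k-1}|\nabla v_k|^{q_k-2}\nabla v_k\big)=K_k^{-1}\beta^k_{\delta_k}(v_k)+r_kf_k(y_k+r_kx).
$$
The factor $K_k^{q_k-1}$ is positive and Lipschitz, so the product rule gives
$$
\Delta_{q_k}v_k=K_k^{-q_k}\beta^k_{\delta_k}(v_k)+K_k^{1-q_k}r_kf_k(y_k+r_kx)-(\log K_k)|\nabla v_k|^{q_k-2}\nabla v_k\cdot\nabla q_k .
$$
As $r_k\to0$ and $K_k^{-1}\log K_k\to0$, we obtain
\begin{equation}\label{small}
|\Delta_{q_k}v_k|\le\frac b{K_k\delta_k}\,\chi_{\{v_k\le\delta_k\}}+o(1).
\end{equation}

Fix a continuous $\gamma\ge0$ with compact support, positive on $[0,1]$, with $\int\gamma<\frac{p_0-1}{p_0}$. If $\delta_k\to0$ along a subsequence, then \eqref{small} implies \eqref{hyp}, since $b/K_k\le\min_{[0,1]}\gamma$ for large $k$. Otherwise the right hand side of \eqref{small} is $o(1)$, and \eqref{hyp} holds with $1/k$ in place of $\delta_k$. In both cases Proposition \ref{key} applies. Part (1) gives $|\nabla V(0)|=1$, and part (2) contradicts the choice of $\gamma$.
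\end{proof}

\section{Passage to the limit}

From now on $\ep_j\to0$, the functions $u^{\ep_j}$ solve $P_{\ep_j}(f^{\ep_j},p_{\ep_j})$ in $\Omega$, and
\begin{equation}\label{conv}
\begin{gathered}
u^{\ep_j}\to u\ \text{ and }\ p_{\ep_j}\to p\quad\text{locally uniformly in }\Omega,\\
f^{\ep_j}\rightharpoonup f\quad *\text{-weakly in }L^\infty(\Omega).
\end{gathered}
\end{equation}
By Theorem \ref{lip}, this holds along a subsequence whenever $u^{\ep_j}$ and $f^{\ep_j}$ are uniformly bounded. The function $\lambda^*$ is given by \eqref{lambda}.

\begin{lemm}\label{limit}
The function $u$ is nonnegative and locally Lipschitz, and $\Delta_{p(x)}u=f$ in $\{u>0\}$.
\end{lemm}

\begin{proof}
By \eqref{conv}, $u^{\ep_j}$ and $f^{\ep_j}$ are locally uniformly bounded, so Theorem \ref{lip} applies in every $\Omega'\subset\subset\Omega$. On a compact subset of $\{u>0\}$ we have $\beta_{\ep_j}(u^{\ep_j})=0$ for large $j$, and Corollary \ref{comp} gives the equation.
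\end{proof}

Fix $x_0\in\Omega\cap\fb$, and write $p_0=p(x_0)$ and $\lambda=\lambda^*(x_0)$. A \emph{blow up} at $x_0$ is a locally uniform limit in $\R^N$ of functions $u(z_k+r_kx)/r_k$, with $z_k\to x_0$ and $r_k\to0^+$.

\begin{defi}
A continuous function $V$ on $\R^N$ belongs to the class $\cS$ if, for every $\eta>0$, some problem $P_\delta(g,q)$ has a solution $v$ in $B_{1/\eta}$ with
$$
\delta+|v-V|+|g|+|q-p_0|+|\nabla q|\le\eta\qquad\text{a.e. in }B_{1/\eta}.
$$
\end{defi}

Taking $\eta=1/k$, we see that each $V\in\cS$ is the locally uniform limit of functions $v_k\ge0$ with
\begin{equation}\label{approx}
\Delta_{q_k}v_k=\beta_{\delta_k}(v_k)+o(1),\qquad|q_k-p_0|+|\nabla q_k|\le1/k,\qquad\delta_k\to0^+ .
\end{equation}
Their gradients are locally uniformly bounded by Theorem \ref{lip}, and Proposition \ref{key} applies with $\gamma=\beta$. In particular $\Delta_{p_0}V=0$ in $\{V>0\}$.

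\begin{lemm}\label{class}
The class $\cS$ is closed under rotations, under the rescalings $V\mapsto V(z+r\,\cdot)/r$ and under locally uniform limits. It contains every blow up at $x_0$.
\end{lemm}

\begin{proof}
Closure under rotations and limits is clear from the definition. If $v$ solves $P_\delta(g,q)$, then $v(z+r\,\cdot)/r$ solves $P_{\delta/r}\big(rg(z+r\,\cdot),q(z+r\,\cdot)\big)$. This gives closure under rescalings. Given a blow up and $\eta>0$, take $v=u^{\ep_j}(z_k+r_k\,\cdot)/r_k$, choosing first $k$ and then $j$ large.
\end{proof}

\section{Basic limits}

We first determine the slope of the half plane functions in $\cS$.

\begin{prop}\label{slope}
If $\alpha>0$ and $\alpha x_1^+\in\cS$, then $\alpha=\lambda$.
\end{prop}

\begin{proof}
Let $v_k\to\alpha x_1^+$ be as in \eqref{approx}, and set $X_k=|\nabla v_k|^{q_k-2}\nabla v_k$. Throughout the proof, $0\le\psi\in C_0^\infty(\R^N)$.

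\smallskip
Step 1. The gradients. In $H$ we have $\nabla v_k\to\alpha e_1$, by Proposition \ref{key}(1). If $\psi$ is supported in $\{x_1<0\}$, testing with $\psi v_k$ and using $\beta\ge0$ gives
$$
\int\psi|\nabla v_k|^{q_k}\le-\int v_kX_k\cdot\nabla\psi+o(1)\to0 .
$$
Hence, for a subsequence, $\nabla v_k\to\alpha\chi_He_1$ almost everywhere.

\smallskip
Step 2. The reaction term. Testing with $\psi$ shows that $\beta_{\delta_k}(v_k)$ is bounded in $L^1_{\rm loc}$. Therefore $\beta(v_k/\delta_k)\to0$ in $L^1_{\rm loc}$. Moreover, the functions $m_k=\cB(v_k/\delta_k)$ take values in $[0,M]$, and their gradients $\beta_{\delta_k}(v_k)\nabla v_k$ are bounded in $L^1_{\rm loc}$. By Rellich's theorem we may assume that, almost everywhere, $m_k\to m$ and $\beta(v_k/\delta_k)\to0$. At a point where $0<m<M$, the ratio $v_k/\delta_k$ converges to a number in $(0,1)$, where $\beta$ is positive. Thus $m\in\{0,M\}$ almost everywhere. Clearly $m=M$ in $H$.

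\smallskip
Step 3. The domain variation. Fix a large $k$, and write $v=v_k$, $v^t(x)=v(x+te_1)$ and $F(x,\xi)=|\xi|^{q_k(x)}/q_k(x)$. We test with $\psi(v^t-v)$, use the convexity of $F$ in $\xi$, and translate the variable of integration. For $|t|\le1$ we get
\begin{align*}
-\int(\psi\,\Delta_{q_k}v+X_k\cdot\nabla\psi)(v^t-v)&=\int\psi\,X_k\cdot(\nabla v^t-\nabla v)\\
&\le\int\psi\,\big(F(x,\nabla v^t)-F(x,\nabla v)\big)\\
&\le\int\big(\psi(x-te_1)-\psi(x)\big)F(x,\nabla v)+\frac{C|t|}k .
\end{align*}
Here $C$ is independent of $k$, because $|\nabla q_k|\le1/k$ and $\partial_q(|\xi|^q/q)$ is bounded for bounded $\xi$. Dividing by $t$ and letting $t\to0$ from either side, we find
$$
\Big|\int(\psi\,\Delta_{q_k}v+X_k\cdot\nabla\psi)\,v_{x_1}-\int F(x,\nabla v)\,\psi_{x_1}\Big|\le\frac Ck .
$$
By \eqref{approx}, $\int\psi\,v_{x_1}\Delta_{q_k}v=-\int m_k\psi_{x_1}+o(1)$. Letting $k\to\infty$, Steps 1 and 2 and dominated convergence give
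$$
\int\Big(\frac{p_0-1}{p_0}\alpha^{p_0}\chi_H-m\Big)\psi_{x_1}=0 .
$$
So the function in parentheses does not depend on $x_1$. It follows that $m=M-\frac{p_0-1}{p_0}\alpha^{p_0}<M$ almost everywhere in $\{x_1<0\}$. By Step 2 this constant is $0$, which means that $\alpha=\lambda$.
\end{proof}

\begin{prop}\label{half}
Let $U\in\cS$ be $\lambda$-Lipschitz and vanish outside $H$. If
$$
\alpha:=\limsup_{H\ni x\to0}\frac{U(x)}{x_1}>0,
$$
then $U=\lambda x_1^+$.
\end{prop}

\begin{proof}
We have $U\le\lambda x_1^+$, so $\alpha$ is finite. Choose $y_k\to0$ with $r_k:=y_k\cdot e_1>0$ and $U(y_k)/r_k\to\alpha$. A subsequence of $U(y_k+r_k(x-e_1))/r_k$ converges to a function $V$, which lies in $\cS$ by Lemma \ref{class}. By the definition of $\alpha$, we have $V\le\alpha x_1^+$ and $V(e_1)=\alpha$. Lemma \ref{smp} gives $V=\alpha x_1^+$, and then $\alpha=\lambda$ by Proposition \ref{slope}.

By Hopf's lemma (Lemma \ref{hopf}), the inequality $U\le\lambda x_1$ cannot then be strict throughout $H$. Hence $U=\lambda x_1$ in $H$, by Lemma \ref{smp} again.
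\end{proof}

\section{Asymptotic behavior of limit functions}

We now apply these results to the limit $u$ in \eqref{conv}. The upper bound needs no further hypothesis.

\begin{theo}\label{upper}
For every $x_0\in\Omega\cap\fb$,
$$
\ell:=\limsup_{\substack{x\to x_0\\u(x)>0}}|\nabla u(x)|\le\lambda^*(x_0),
$$
and every blow up at $x_0$ is $\ell$-Lipschitz.
\end{theo}

\begin{proof}
Since $u$ is locally Lipschitz and $\nabla u=0$ almost everywhere in $\{u=0\}$, the Lipschitz constant of $u$ in $B_r(x_0)$ tends to $\ell$ as $r\to0$. This proves the last assertion.

Take $z_k\to x_0$ with $r_k:=u(z_k)>0$ and $|\nabla u(z_k)|\to\ell$. A subsequence of $u_k(x)=u(z_k+r_kx)/r_k$ converges to a blow up $V\in\cS$ with $V(0)=1$. In a fixed neighborhood of the origin $u_k$ is positive, so $\Delta_{p(z_k+r_kx)}u_k=r_kf(z_k+r_kx)$ there. By Corollary \ref{comp}, $|\nabla V(0)|=\ell$. Proposition \ref{key}(2), with $\gamma=\beta$, gives $\ell\le\lambda^*(x_0)$.
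\end{proof}

\begin{defi}\label{nondeg}
The function $u$ is \emph{nondegenerate} at $x_0\in\Omega\cap\fb$ if there are $c,r_0>0$ such that $\sup_{B_r(x_0)}u\ge cr$ for $0<r\le r_0$. It is \emph{locally uniformly nondegenerate} if $c$ and $r_0$ can be chosen uniformly on each compact subset of $\Omega\cap\fb$.
\end{defi}

In \cite{LW} the supremum may be replaced by the average over $B_r(x_0)$ or over $\partial B_r(x_0)$. Either of those conditions implies the one above.

\begin{theo}\label{expan}
Let $u$ be nondegenerate at $x_0\in\Omega\cap\fb$. Let $e$ be a unit vector such that the set $\{u>0\}\cap\{\langle x-x_0,e\rangle<0\}$ has Lebesgue density zero at $x_0$. Then
$$
u(x)=\lambda^*(x_0)\langle x-x_0,e\rangle^++o(|x-x_0|).
$$
\end{theo}

\begin{proof}
We may take $e=e_1$. Every sequence $r_k\to0^+$ has a subsequence along which $u(x_0+r_kx)/r_k$ converges to a blow up $U$. It suffices to show that $U=\lambda x_1^+$.

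By Lemma \ref{class} and Theorem \ref{upper}, $U$ is a $\lambda$-Lipschitz element of $\cS$. The density assumption prevents $U$ from being positive on a ball in $\{x_1<0\}$, so $U$ vanishes outside $H$. By nondegeneracy, $\sup_{B_r}U\ge cr$ for all $r>0$. Therefore $\limsup_{H\ni x\to0}U(x)/x_1\ge c$, and Proposition \ref{half} applies.
\end{proof}

\section{Weak solutions to the free boundary problem $P(f,p,\lambda^*)$}

We recall the notion of weak solution from \cite{LW}, Definition 6.1 (see Remark \ref{local} below concerning the Sobolev class). A unit vector $\nu$ is the exterior normal at $x_0$ in the measure theoretic sense if the symmetric difference of $\{u>0\}$ and $\{\langle x-x_0,\nu\rangle<0\}$ has density zero at $x_0$.

\begin{defi}\label{weak}
A function $u$ is a weak solution of $P(f,p,\lambda^*)$ in $\Omega$ if the following hold.
\begin{enumerate}
\item $0\le u\in C(\Omega)\cap W^{1,p(\cdot)}_{\rm loc}(\Omega)$, and $\Delta_{p(x)}u=f$ in $\{u>0\}$.
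\item Given $D\subset\subset\Omega$, there are $c,C,r_0>0$ such that $cr\le\sup_{B_r(x)}u\le Cr$ whenever $x\in\fb$, $B_r(x)\subset D$ and $r\le r_0$.
\item At $\mathcal H^{N-1}$-almost every $x_0\in\Omega\cap\fb$ at which there is an exterior normal $\nu$ in the measure theoretic sense,
$$
u(x)=\lambda^*(x_0)\langle x-x_0,\nu\rangle^-+o(|x-x_0|).
$$
\item At every $x_0\in\Omega\cap\fb$,
$$
\limsup_{\substack{x\to x_0\\u(x)>0}}|\nabla u(x)|\le\lambda^*(x_0).
$$
If, in addition, $x_0\in\partial B$ for a ball $B\subset\{u=0\}$, then
$$
\limsup_{\substack{x\to x_0\\u(x)>0}}\frac{u(x)}{\dist(x,B)}\ge\lambda^*(x_0).
$$
\end{enumerate}
\end{defi}

\begin{theo}\label{main}
Let $\ep_j\to0$ and let $u^{\ep_j}$ be solutions of $P_{\ep_j}(f^{\ep_j},p_{\ep_j})$ in $\Omega$ satisfying \eqref{conv}. If the limit $u$ is locally uniformly nondegenerate, then it is a weak solution of $P(f,p,\lambda^*)$ with $\lambda^*(x)=\big(\frac{p(x)}{p(x)-1}M\big)^{1/p(x)}$. Moreover, the expansion in (3) holds at every free boundary point where the normal exists.
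\end{theo}

\begin{proof}
Lemma \ref{limit} gives (1) and the upper bound in (2). The lower bound in (2) is the hypothesis. Condition (3) is Theorem \ref{expan} with $e=-\nu$, and the first part of (4) is Theorem \ref{upper}.

Finally, let $B\subset\{u=0\}$ be a ball with $x_0\in\partial B$, and let $e$ be its outer unit normal at $x_0$. Theorem \ref{expan} applies and gives $u(x_0+te)=\lambda^*(x_0)t+o(t)$ as $t\to0^+$. Since $\dist(x_0+te,B)=t$, the second part of (4) follows.
\end{proof}

\begin{rema}\label{local}
In \cite{LW}, condition (1) is written with $W^{1,p(\cdot)}(\Omega)$. For limit functions this has to be read locally, which is also what the proof there gives. Indeed, let $h\ge1$ be a bounded harmonic function in the unit disc with infinite Dirichlet integral. For $\ep<1$ the functions $h((1-\ep)x)$ solve $P_\ep(0,2)$, and their limit $h$ has no free boundary.

If the integrals $\int_\Omega(|u^{\ep_j}|^{p_{\ep_j}}+|\nabla u^{\ep_j}|^{p_{\ep_j}})$ are bounded, then $u\in W^{1,p(\cdot)}(\Omega)$. This follows from Fatou's lemma, since $\nabla u^{\ep_j}\to\nabla u$ in $\{u>0\}$ and $\nabla u=0$ almost everywhere else.
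\end{rema}

\appendix
\section{}

Here we prove the two forms of the maximum principle used above. Both are classical in nature and concern a constant exponent. Throughout, $\ell>0$, and $V\ge0$ is continuous in $\R^N$ with $\Delta_{p_0}V=0$ in $\{V>0\}$.

Near a point where $V>0$ and $\nabla V\ne0$ the equation is uniformly elliptic and $V$ is $C^\infty$ (see \cite{Le,GT}). There it satisfies
\begin{equation}\label{lin}
\tr\big(A_{p_0}(\nabla V)D^2V\big)=0,\qquad\dv\big(|\nabla V|^{p_0-2}A_{p_0}(\nabla V)\nabla V_{x_1}\big)=0 .
\end{equation}

\begin{lemm}\label{smp}
Let $z\in H$ with $V(z)=\ell z_1$. Assume that either
\begin{itemize}
\item[(a)] $V\le\ell x_1$ in $H$, or
\item[(b)] $\nabla V(z)=\ell e_1$ and $|\nabla V|\le\ell$ in $\{V>0\}$.
\end{itemize}
Then $V=\ell x_1$ in $H$.
\end{lemm}

\begin{proof}
In both cases the set $Z=\{x\in H: V(x)=\ell x_1,\ \nabla V(x)=\ell e_1\}$ contains $z$. It is closed in $H$, because $V$ is $C^1$ in $\{V>0\}$. Near a point of $Z$, \eqref{lin} allows us to apply the linear strong maximum principle (\cite{GT}, Theorem 3.5) to $V-\ell x_1$ in case (a) and to $V_{x_1}$ in case (b). In either case we get $\nabla V=\ell e_1$, and hence $V=\ell x_1$, near that point. So $Z$ is also open, and $Z=H$.
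\end{proof}

\begin{lemm}\label{hopf}
If $V<\ell x_1$ in $H$, then $\limsup_{H\ni x\to0}V(x)/x_1<\ell$.
\end{lemm}

\begin{proof}
For $z\in\partial H$ with $|z|\le1$, let $D=B_1(z)\cap H$ and $h(x)=x_1+Q(x-z)$. In $\overline D$ we have $h\le(1+\Lambda)x_1-|x-z|^2$. Thus $h\le0$ on the part of $\partial D$ where $x_1\le1/(1+\Lambda)$. The rest of $\partial D$ lies in a compact subset of $H$ that does not depend on $z$, and on that set $\ell x_1-V$ has a positive minimum. Hence, for a small $\eta>0$ independent of $z$, the function $w=\ell x_1-\eta h$ satisfies
$$
w\ge V\ \text{ on }\partial D,\qquad w>0\ \text{ and }\ \nabla w\ne0\ \text{ in }D .
$$
At a positive maximum of $V-w$ in $D$ we would have $V>0$, $\nabla V\ne0$ and $D^2V\le-\eta D^2Q$. This contradicts \eqref{Q} and \eqref{lin}, so $V\le w$ in $D$. As $h(z+te_1)\ge t$, we conclude that $V(z+te_1)\le(\ell-\eta)t$ for $0<t<1$ and all such $z$.
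\end{proof}

\end{document}
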